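\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\un}{\mathbf{1}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Mat}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Dendriform equations of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17A30, 17B38, 17B01, 17B66, 17D25}

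\begin{abstract}
We solve the linear dendriform equation of degree $(m,n)$ for all $m$ and $n$, by a pre-Lie Magnus expansion in matrices of size $N=1+\binom m2+\binom n2$ over an enveloping dendriform algebra. We prove that a finite formula in terms of one-sided equations, like that of Ebrahimi-Fard and Manchon in degree $(1,1)$, exists if and only if $mn\le1$. For $mn\ge2$ the size $N$ is optimal, even if nonlinear auxiliary systems are allowed. Both facts follow from a solvability criterion for two-sided systems whose coefficients are linear in free generators.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sect:intro}

This paper deals with the linear equations in Loday's dendriform algebras \cite{Loday} which were introduced by Ebrahimi-Fard and Manchon in \cite{EM2}. For a dendriform algebra $(D,\prec,\succ)$, the \emph{equation of degree $(m,n)$} in $D[[\lambda]]$ is:
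\begin{equation}
\label{eq:mn}
\begin{split}
X=a&+\sum_{q=1}^m\lambda^q\,\bigl(\cdots(X\succ b_{q1})\succ\cdots\bigr)\succ b_{qq}\\
&+\sum_{p=1}^n\lambda^p\,c_{p1}\prec\bigl(\cdots\prec(c_{pp}\prec X)\cdots\bigr).
\end{split}
\end{equation}
These authors solved the one-sided cases $(m,0)$ and $(0,n)$ by applying their pre-Lie version \cite{EM1} of the Magnus expansion \cite{Magnus} to matrices over $D$. Their main theorem states that the equation $X=a+\lambda X\succ b+\lambda c\prec X$ of degree $(1,1)$ has the solution:
\begin{equation}
\label{eq:sol11}
X=Y*(Y^{-1}\succ a\prec Z^{-1})*Z.
\end{equation}
Here $Y=\un+\lambda c\prec Y$, $Z=\un+\lambda Z\succ b$, and $*$ is the associative product of $D$. They left the other degrees open. The one-sided theory has since been carried over in part to twisted dendriform algebras \cite{EM3} and related to rational Chen--Fliess series \cite{EGM}. We know of no earlier treatment of a degree with $mn\ge2$.

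We first extend \eqref{eq:sol11} to all degrees. To any $D$ we attach a dendriform algebra $E$, called an envelope, which acts on $D$ from the left and contains the multiplications from both sides. The solution of \eqref{eq:mn} is then the first entry of the vector:
\begin{equation}
\label{eq:solintro}
U*(U^{-1}\succ\ba),\qquad U=\exp^*\bigl(\Omega'(\lambda M)\bigr),\qquad \ba=(a,0,\dots,0)^{\rm t}
\end{equation}
(Theorem \ref{thm:solution}). Here $\Omega'$ is the pre-Lie Magnus expansion, and $M$ is an explicit matrix over $E$ of size:
\[
N(m,n):=1+\binom m2+\binom n2 .
\]
In degree $(1,1)$ the element $U$ splits into two commuting factors, and \eqref{eq:solintro} becomes \eqref{eq:sol11}.

Formula \eqref{eq:sol11} has a further virtue: it reduces a two-sided equation, in finitely many steps, to one-sided equations over $D$ itself. Our main result, Theorem \ref{thm:main}, determines when such a reduction exists. For the generic equation \eqref{eq:mn} it gives the following answer.

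\smallskip
\emph{A finite formula in terms of one-sided equations exists if and only if $mn\le1$. If $mn\ge2$, the solution cannot be obtained from finitely many one-sided linear systems of any sizes, together with finitely many first-order systems, linear or not, each having fewer than $N(m,n)$ unknowns.}
\smallskip

\noindent The terms are defined in section \ref{sect:finite}. Thus \eqref{eq:solintro} cannot be turned into a finite formula in Magnus expansions over $D$, and the number of unknowns in it cannot be lowered. The theorem applies to every two-sided system whose coefficients are linear in free generators. It gives the least number of unknowns needed in terms of the composition factors of a finite-dimensional module.

An example shows where the difficulty lies. Matrix-valued functions form a dendriform algebra for $f\prec g=f\,I(g)$ and $f\succ g=I(f)\,g$, where $I(f)(t)=\int_0^tf(s)\,ds$. With $y=I(X)$ and $\lambda=1$, the equation of degree $(1,1)$ reads $\dot y=a+cy+yb$, compare \cite{Iserles}. Left and right multiplications commute, so the flow is a product of two one-sided flows. In degree $(2,1)$ we find instead:
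\begin{equation}
\label{eq:ivp}
\dot y=a+c_{11}y+yb_{11}+zb_{22},\qquad \dot z=yb_{21}.
\end{equation}
As operators on the pair $(y,z)$, the left and right terms no longer commute. For $d\times d$ matrices, $d\ge3$, they generate a Lie algebra containing $\mathfrak{sl}_{2d^2}$. A one-sided system with $K$ unknowns only involves $\mathfrak{gl}_{Kd}$. No fixed formula can bridge this gap as $d$ grows.

The principle that a simple Lie algebra cannot be spread over several steps of a tower is familiar from Picard--Vessiot theory and from Krener's decomposition of control systems \cite{Krener}. We apply it in Fliess' setting of noncommutative generating series \cite{Fliess}, whose link with dendriform algebras for matrix-valued inputs is studied in \cite{DGE}. Each step is controlled by Razmyslov's method of multialternating polynomials \cite{Raz1,Raz2}.

Here is the plan. Section \ref{sect:dend} fixes the notation and states the results we use from \cite{EM1,EM2}. In section \ref{sect:mn} we construct envelopes and solve \eqref{eq:mn}. Section \ref{sect:finite} contains the solvability criterion and the proof that it is sufficient. Its necessity is proved in section \ref{sect:obstruction}. In section \ref{sect:appl} we apply it to the generic equation, to equations with one generator, to pre-Lie equations and to initial value problems.

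\section{Dendriform algebras and one-sided equations}
\label{sect:dend}

The ground field $k$ has characteristic zero. A \emph{dendriform algebra} is a vector space $D$ with two bilinear products such that, with $a*b:=a\prec b+a\succ b$:
\begin{align}
(a\prec b)\prec c&=a\prec(b*c),\label{A1}\\
(a\succ b)\prec c&=a\succ(b\prec c),\label{A2}\\
a\succ(b\succ c)&=(a*b)\succ c.\label{A3}
\end{align}
The product $*$ is associative, and $a\rhd b:=a\succ b-b\prec a$ is left pre-Lie. For any of these products $\circ$ we write $L_\circ[a](x)=a\circ x$ and $R_\circ[a](x)=x\circ a$.

We put $\overline D=D\oplus k\un$, with $a\prec\un=a=\un\succ a$ and $\un\prec a=0=a\succ\un$ for $a\in D$, and $\un*\un=\un$. By the axioms, the expression $u\succ x\prec v$ makes $D$ a bimodule over $(\overline D,*)$. The \emph{opposite} algebra $D^\op$ has the products $a\prec^\op b=b\succ a$ and $a\succ^\op b=b\prec a$. The space $\Mat_N(D)$ of square matrices is a dendriform algebra for the row-by-column products. Matrix units are denoted by $e_{ij}$.

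A \emph{left module} over a dendriform algebra $E$ is a vector space $V$ with two bilinear maps $\prec,\succ:E\times V\to V$ satisfying \eqref{A1}--\eqref{A3} for $a,b\in E$ and $c\in V$, see \cite{Foissy}. We set $\un\succ v=v$ and $\un\prec v=0$. The space $V^N$ of column vectors is then a left module over $\Mat_N(E)$.

\begin{thm}[\cite{EM1,EM2}]
\label{thm:EM}
For $b,c\in D$ let $Y=Y(c)$ and $Z=Z(b)$ be the solutions in $\overline D[[\lambda]]$ of $Y=\un+\lambda c\prec Y$ and $Z=\un+\lambda Z\succ b$. Then $Y(c)^{-1}=Z(-c)$ and $Y(c)=\exp^*(\Omega')$, where $\Omega'=\Omega'(\lambda c)\in\lambda D[[\lambda]]$ is determined by:
\[
\Omega'=\frac{L_\rhd[\Omega']}{\exp(L_\rhd[\Omega'])-1}(\lambda c)=\lambda c-\frac{\lambda^2}{2}\,c\rhd c+\cdots.
\]
For $a\in D$, the solution of $X=a+\lambda X\succ b+\lambda c\prec X$ is \eqref{eq:sol11}.
\end{thm}

\section{The equation of degree $(m,n)$}
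\label{sect:mn}

\subsection{Transformation into a two-sided system}

A \emph{two-sided system of size $N$} is a system of the form:
\begin{equation}
\label{eq:system}
X_i=a_i+\lambda\sum_{j=0}^{N-1}\bigl(C_{ij}\prec X_j+X_j\succ B_{ij}\bigr),\qquad 0\le i<N,
\end{equation}
with $B,C\in\Mat_N(D)$ and $\ba=(a_i)\in D^N[[\lambda]]$. Iteration shows that it has a unique solution $\bX=(X_i)\in D^N[[\lambda]]$. Both matrices act on the same index $j$. This distinguishes \eqref{eq:system} from an equation of degree $(1,1)$ in a matrix algebra.

Let $\Gamma_{m,n}$ be the directed graph consisting of $m+n$ oriented cycles which share one vertex, numbered $0$, and are otherwise disjoint. For $1\le q\le m$ it has a cycle of $q$ \emph{right} arrows, labelled $b_{q1},\dots,b_{qq}$ in this order starting from $0$. For $1\le p\le n$ it has a cycle of $p$ \emph{left} arrows, labelled $c_{pp},\dots,c_{p1}$. There are $N(m,n)$ vertices. Let $B_{ij}$ (resp.\ $C_{ij}$) be the label of the right (resp.\ left) arrow from $j$ to $i$, and zero if there is no such arrow.

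\begin{lem}
\label{lem:graph}
For these matrices and $\ba=(a,0,\dots,0)^{\rm t}$, the entry $X_0$ of the solution of \eqref{eq:system} is the solution of \eqref{eq:mn}.
\end{lem}

\begin{proof}
Each vertex other than $0$ receives exactly one arrow. The unknown reached after $j<q$ steps along the right cycle of length $q$ is therefore $\lambda^j(\cdots(X_0\succ b_{q1})\cdots)\succ b_{qj}$. After $j<p$ steps along the left cycle of length $p$ we find $\lambda^jc_{p,p-j+1}\prec(\cdots(c_{pp}\prec X_0)\cdots)$. Substituting these values in the equation for $X_0$ gives \eqref{eq:mn}.
\end{proof}

For $n=0$ this is the reduction of \cite[Section 7]{EM2}.

\subsection{Dendriform envelopes}

An \emph{envelope} of $D$ is a dendriform algebra $E$, together with a left $E$-module structure on $D$ and dendriform morphisms $\ell:D\to E$ and $\rho:D^\op\to E$, such that for all $b,c,x\in D$:
\begin{align}
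\ell(c)\prec x&=c\prec x,&\ell(c)\succ x&=c\succ x,\label{E1}\\
\rho(b)\prec x&=x\succ b,&\rho(b)\succ x&=x\prec b,\label{E2}\\
\ell(c)\succ\rho(b)&=\rho(b)\prec\ell(c),&\rho(b)\succ\ell(c)&=\ell(c)\prec\rho(b).\label{E3}
\end{align}
For instance, let $D$ consist of the smooth functions with values in a matrix algebra $A$. Then the smooth functions with values in $\End(A)$ form an envelope, with $\ell$ and $\rho$ given by pointwise left and right multiplication. An abstract dendriform algebra has no pointwise product, so another construction is needed.

\begin{prop}
\label{prop:envelope}
Every dendriform algebra has an envelope.
\end{prop}

\begin{proof}
We use the tensor product of Loday and Ronco \cite{Loday2,Ronco}. For dendriform algebras $A$ and $A'$, the space $(A\otimes\un)\oplus(\overline A\otimes A')$ is a dendriform algebra for the products:
\[
(u\otimes v)\circ(u'\otimes v')=
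\begin{cases}
(u\circ u')\otimes\un&\text{if }v=v'=\un,\\
(u*u')\otimes(v\circ v')&\text{otherwise,}
\end{cases}
\]
where $\circ$ is $\prec$ or $\succ$, and $v,v'\in A'\cup\{\un\}$. Its associative product is the componentwise one. Let $G$ be this algebra for $A=D$ and $A'=D^\op$. The map:
\[
\Theta:G\to\End(D),\qquad\Theta_{u\otimes v}(x):=u\succ x\prec v,
\]
satisfies $\Theta_{g*g'}=\Theta_g\Theta_{g'}$ by the bimodule property.

Put $E:=G\oplus\End(D)$. For $\eta=(g,p)\in E$ write $T_\eta:=\Theta_g+p$. For $\eta'=(g',p')$ define:
\[
\eta\prec\eta':=(g\prec g',\ p\,T_{\eta'}),\qquad \eta\succ\eta':=(g\succ g',\ \Theta_g\,p').
\]
Then:
\[
T_{\eta*\eta'}=\Theta_g\Theta_{g'}+pT_{\eta'}+\Theta_gp'=T_\eta T_{\eta'}.
\]
The axioms for a triple $\eta,\eta',\eta''$ hold in the first component because $G$ is dendriform. In the second component, both sides of \eqref{A1} equal $pT_{\eta'}T_{\eta''}$, both sides of \eqref{A2} equal $\Theta_gp'T_{\eta''}$, and both sides of \eqref{A3} equal $\Theta_g\Theta_{g'}p''$. Hence $E$ is dendriform. It acts on $D$ by:
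\[
\eta\prec x:=p(x),\qquad\eta\succ x:=\Theta_g(x).
\]
Indeed, both sides of the three module axioms equal $pT_{\eta'}(x)$, $\Theta_gp'(x)$ and $\Theta_g\Theta_{g'}(x)$, respectively.

Now set:
\[
\ell(c):=(c\otimes\un,\ L_\prec[c]),\qquad\rho(b):=(\un\otimes b,\ R_\succ[b]).
\]
Then \eqref{E1} and \eqref{E2} hold, $T_{\ell(c)}=L_*[c]$ and $T_{\rho(b)}=R_*[b]$. The axioms of $D$ give:
\begin{align*}
\ell(c)\prec\ell(c')&=\bigl((c\prec c')\otimes\un,\ x\mapsto c\prec(c'*x)\bigr)=\ell(c\prec c'),\\
\ell(c)\succ\ell(c')&=\bigl((c\succ c')\otimes\un,\ x\mapsto c\succ(c'\prec x)\bigr)=\ell(c\succ c'),\\
\rho(b)\prec\rho(b')&=\bigl(\un\otimes(b'\succ b),\ x\mapsto(x*b')\succ b\bigr)=\rho(b'\succ b),\\
\rho(b)\succ\rho(b')&=\bigl(\un\otimes(b'\prec b),\ x\mapsto(x\succ b')\prec b\bigr)=\rho(b'\prec b),\\
\ell(c)\succ\rho(b)&=\bigl(c\otimes b,\ x\mapsto c\succ(x\succ b)\bigr)=\rho(b)\prec\ell(c),\\
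\rho(b)\succ\ell(c)&=\bigl(0,\ x\mapsto(c\prec x)\prec b\bigr)=\ell(c)\prec\rho(b).
\end{align*}
So $\ell$ and $\rho$ are morphisms satisfying \eqref{E3}.
\end{proof}

\subsection{The exponential solution}

Once an envelope is available, the argument of \cite[Lemma 2]{EM2} for one-sided equations applies in every degree.

\begin{thm}
\label{thm:solution}
Let $D$ be a dendriform algebra and $E$ any envelope of $D$. Define $M\in\Mat_N(E)$ by $M_{ij}=\ell(C_{ij})+\rho(B_{ij})$. The solution of \eqref{eq:system} is:
\begin{equation}
\label{eq:solution}
\bX=U*(U^{-1}\succ\ba),\qquad U=\exp^*\bigl(\Omega'(\lambda M)\bigr).
\end{equation}
In particular, for the data of Lemma \ref{lem:graph}, the first entry of this vector solves the equation of degree $(m,n)$.

If $N=1$, $C=c$ and $B=b$, then $U=\ell(Y(c))*\rho(Z(b))$, and \eqref{eq:solution} is formula \eqref{eq:sol11}.
\end{thm}

\begin{proof}
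By \eqref{E1} and \eqref{E2} the system reads $\bX=\ba+\lambda M\prec\bX$. Theorem \ref{thm:EM}, applied to $\Mat_N(E)$, gives $U=\un+\lambda M\prec U$. With $\mathbf g:=U^{-1}\succ\ba$ we have:
\begin{align*}
U\succ\mathbf g&=(U*U^{-1})\succ\ba=\ba,\\
U\prec\mathbf g&=\lambda(M\prec U)\prec\mathbf g=\lambda M\prec(U*\mathbf g).
\end{align*}
Adding these two lines proves \eqref{eq:solution}.

Now let $N=1$, and extend $\ell$ and $\rho$ by $\un\mapsto\un$. Write $Y'=\ell(Y)=\un+y$ and $Z'=\rho(Z)=\un+z$. Then $y=\lambda\ell(c)\prec Y'$ and $z=\lambda\rho(b)\prec Z'$. By \eqref{E3} we have $y\succ z=z\prec y$ and $Y'*Z'=Z'*Y'$. Hence:
\begin{align*}
Y'*Z'&=\un+y\prec Z'+z\prec Y'\\
&=\un+\lambda\ell(c)\prec(Y'*Z')+\lambda\rho(b)\prec(Z'*Y')=\un+\lambda M\prec(Y'*Z').
\end{align*}
By uniqueness $U=Y'*Z'$. Finally, \eqref{E1} and \eqref{E2} give $U^{-1}\succ a=Y^{-1}\succ a\prec Z^{-1}$ and $U*x=Y*x*Z$.
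\end{proof}

\begin{rmk}
The case $a=\un$ of \eqref{eq:mn} is covered as well, since $X-\un$ satisfies the same equation with a constant term in $\lambda D[\lambda]$. One may also add to \eqref{eq:system} terms $\lambda C'_{ij}\succ X_j$ and $\lambda X_j\prec B'_{ij}$. The system then reads $\bX=\ba+\lambda M\prec\bX+\lambda M'\succ\bX$, with $M'_{ij}=\ell(C'_{ij})+\rho(B'_{ij})$. Putting $J=(\un-\lambda M')^{-1}$, it becomes $\bX=J\succ\ba+\lambda(J\succ M)\prec\bX$, and the same proof applies.
\end{rmk}

\section{Solvability in finite terms}
\label{sect:finite}

A formula holds in all dendriform algebras exactly when it holds in the free one. So let $F=\bigoplus_{l\ge1}F_l$ be the free dendriform algebra on $x_1,\dots,x_g$, and let $\wh F=\prod_{l\ge1}F_l$. The grading ensures convergence, and we put $\lambda=1$. From now on $k$ is algebraically closed; see Remark \ref{rmk:lambda} on these two conventions.

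\subsection{Constructible series}

Fix $r\ge1$. Starting from the generators, we construct elements of $\wh F$ by adjoining the solutions of systems of the following two types. The letters $u_i$ and $u_{ij}$ stand for elements already constructed.

\smallskip
\noindent{\bf (I)} \emph{One-sided linear systems}, with any finite number of unknowns. Either all equations have the first of the following forms, or all have the second:
\[
X_i=u_i+\sum_ju_{ij}\prec X_j,\qquad\qquad X_i=u_i+\sum_jX_j\succ u_{ij}.
\]

\noindent{\bf (II)} \emph{First-order systems}, with at most $r$ unknowns:
\[
X_i=\sum_{j=1}^h\ \sum_{v,w}\alpha_{ij}(v,w)\ v\succ u_j\prec w .
\]
Here $v$ and $w$ run over all words in $u_1,\dots,u_h$ and the unknowns. Words are evaluated with the product $*$, the empty word being $\un$. The scalars $\alpha_{ij}(v,w)$ are arbitrary, and infinitely many of them may be nonzero.
\smallskip

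In both cases, the component of degree $l$ of the right-hand side is a finite sum involving only components of degree less than $l$ of the unknowns. So there is a unique solution in $\wh F$. We denote by $\cC_r\subset\wh F$ the set of elements obtained in finitely many steps.

The class $\cC_1$ is already large. Steps of type (II) without unknowns on the right produce linear combinations and the products $\prec$ and $\succ$. They also produce every noncommutative power series without constant term in $u_1,\dots,u_h$ for the product $*$. This follows from the identity:
\[
y_1*\cdots*y_l=\sum_{j=1}^l(y_1*\cdots*y_{j-1})\succ y_j\prec(y_{j+1}*\cdots*y_l),
\]
which is immediate by induction on $l$. Consequently, if $A$ is a square matrix of any size over $\cC_1$, so are $Y(A)-\un$, $Z(A)-\un$, $\exp^*(A)-\un$ and $\Omega'(A)=\log^*Y(A)$. In particular $\cC_1$ contains the solutions of all equations of degree $(m,0)$, $(0,n)$ or $(1,1)$ with coefficients in $\cC_1$. It also contains the solutions of nonlinear equations such as $X=u_1+X\succ u_2\prec X$. A two-sided system of size at most $r$ is of type (II).

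\subsection{The criterion}

Let $V$ be a finite-dimensional vector space. Consider a two-sided system whose coefficients are linear in the generators. It can be written:
\begin{equation}
\label{eq:family}
\bX=\sum_{s=1}^g\Bigl(v_s\otimes x_s+P_s\,(x_s\prec\bX)+Q_s\,(\bX\succ x_s)\Bigr),\qquad\bX\in V\otimes\wh F,
\end{equation}
with $v_s\in V$ and $P_s,Q_s\in\End(V)$. A generator may occur in all three roles. We study a coordinate $X=\phi(\bX)\in\wh F$ of the solution, where $\phi\in V^*$.

Let $\cA$ be the unital algebra generated by all the $P_s$ and $Q_s$. As in the theory of rational series \cite{BR}, we discard the part of $V$ which does not contribute to $X$:
\[
V_0:=\sum_s\cA v_s,\qquad V_\red:=V_0/\{v\in V_0:\ \phi(\cA v)=0\}.
\]
Iteration shows that $\bX\in V_0\otimes\wh F$. Its image in $V_\red\otimes\wh F$ solves the induced system and gives the same $X$. Call a composition factor $S$ of the $\cA$-module $V_\red$ \emph{mixed} if some commutator $[P_s,Q_t]$, possibly with $s=t$, is nonzero on $S$. A mixed factor has dimension at least two.

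\begin{thm}
\label{thm:main}
For every $r\ge1$ the following are equivalent.
\begin{enumerate}
\item[(a)] $X\in\cC_r$.
\item[(b)] Every mixed composition factor of $V_\red$ has dimension at most $r$.
\item[(c)] $X$ is obtained from the generators by finitely many linear combinations, products $\prec$ and $\succ$, one-sided linear systems, and two-sided systems of sizes $N$ with $2\le N\le r$.
\end{enumerate}
In particular, $X$ has a finite expression in terms of one-sided systems if and only if every $P_s$ commutes with every $Q_t$ on each composition factor of $V_\red$.
\end{thm}

The implication (c)$\Rightarrow$(a) is clear. The implication (a)$\Rightarrow$(b) is the subject of the next section.

\begin{proof}[Proof of {\rm(b)}$\Rightarrow${\rm(c)}]
We may assume $V=V_\red$. In a basis adapted to a composition series the system is block triangular, and we solve it one block at a time. The block of a factor $S$ has the form:
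\[
\bX_S=\mathbf u+\sum_s\bigl(P_s(x_s\prec\bX_S)+Q_s(\bX_S\succ x_s)\bigr).
\]
The entries of $\mathbf u$ are linear combinations of generators and of products of generators with unknowns already found. If $S$ is mixed, this is a two-sided system of an allowed size.

Otherwise the $P_s$ and the $Q_t$ generate two commuting unital subalgebras of $\End(S)$, and $S$ is a simple module over their tensor product. Since $k$ is algebraically closed, $S\cong k^p\otimes k^q$ with $P_s=P'_s\otimes1$ and $Q_s=1\otimes Q'_s$. Regard $\bX_S$ and $\mathbf u$ as $p\times q$ matrices. The block becomes:
\[
\bX_S=\mathbf u+C\prec\bX_S+\bX_S\succ B,\qquad C=\sum_sP'_s\,x_s,\quad B=\sum_s(Q'_s)^{\rm t}\,x_s .
\]
After padding with zeros, this is an equation of degree $(1,1)$ in $\Mat_{\max(p,q)}(\wh F)$. Formula \eqref{eq:sol11} expresses its solution through $\mathbf u$, $Y(C)$, $Z(-C)$, $Y(-B)$ and $Z(B)$. After subtracting $\un$, the columns or rows of these four matrices solve one-sided linear systems.
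\end{proof}

\section{A Lie-theoretic obstruction}
\label{sect:obstruction}

\subsection{Simple subquotients of Lie algebras of vector fields}

For a commutative unital $k$-algebra $R$, let $W_\nu(R)$ be the Lie algebra of formal vector fields $\sum_{i=1}^\nu f_i\,\partial/\partial t_i$ with $f_i\in R[[t_1,\dots,t_\nu]]$. A \emph{subquotient} is a quotient of a Lie subalgebra over $k$. The next lemma belongs to Razmyslov's theory \cite{Raz1,Raz2}. We include a proof by his method, since we need an arbitrary ring $R$.

\begin{lem}
\label{lem:raz}
If a finite-dimensional simple Lie algebra $\mathfrak s$ is a subquotient of $W_\nu(R)$, then $\dim\mathfrak s\le\nu^2+2\nu$.
\end{lem}

\begin{proof}
Let $\epsilon_1,\dots,\epsilon_q$ be a basis of $\mathfrak s$, and suppose $q>\nu^2+2\nu$. We construct a Lie polynomial which vanishes on $W_\nu(R)$ but not on $\mathfrak s$. This is a contradiction, since identities pass to subquotients.

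As $\mathfrak s$ is not nilpotent, there are $g_i\in\mathfrak s$ with $[g_1,[g_2,\dots,[g_{q-1},g_q]\cdots]]\ne0$. Define $T_i\in\End(\mathfrak s)$ by $T_i\epsilon_j=\delta_{ij}g_i$. The expression:
\begin{equation}
\label{eq:capelli}
\sum_{\pi\in\mathfrak S_q}\sgn(\pi)\,[T_1z_{\pi(1)},[T_2z_{\pi(2)},\dots,[T_{q-1}z_{\pi(q-1)},T_qz_{\pi(q)}]\cdots]]
\end{equation}
is nonzero at $z_j=\epsilon_j$, and it is linear in each $T_i$. By Burnside's theorem, $\End(\mathfrak s)$ is spanned by products of operators $\ad g$, $g\in\mathfrak s$. So \eqref{eq:capelli} is also nonzero for some choice in which each $T_i$ is such a product. Replace each occurrence of an element $g$ in these products by a new variable. We obtain a multilinear Lie polynomial $f_0$ which is alternating in $z_1,\dots,z_q$ and does not vanish on $\mathfrak s$. Let $e$ be the number of its other variables.

For a multilinear $f$ which is alternating in $z_1,\dots,z_q$, and new variables $y,y'$, put:
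\[
\Delta_{y,y'}f:=\sum_{i=1}^qf(z_1,\dots,[y,[y',z_i]],\dots,z_q;\dots).
\]
This is multilinear and alternating in the $z_i$. It remains alternating in any set of the other variables in which $f$ was alternating. An alternating $q$-linear map on $\mathfrak s$ is the determinant times a fixed vector. Hence on $\mathfrak s$ we have $\Delta_{y,y'}f=\kappa(y,y')f$, where $\kappa(y,y')=\operatorname{tr}(\ad y\,\ad y')$ is the Killing form. Therefore the polynomial:
\[
\frac1{q!}\sum_{\pi,\pi'\in\mathfrak S_q}\sgn(\pi\pi')\,\Delta_{y_{\pi(1)},y'_{\pi'(1)}}\cdots\Delta_{y_{\pi(q)},y'_{\pi'(q)}}f
\]
equals $\det\bigl(\kappa(y_i,y'_j)\bigr)f$ on $\mathfrak s$. It has two new alternating sets of $q$ variables. Apply this construction $e$ times, starting from $f_0$. Since $\kappa$ is nondegenerate, we get a multilinear polynomial $f$ which does not vanish on $\mathfrak s$. Its variables form $2e+1$ disjoint alternating sets of size $q$, with $e$ variables left over.

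Give the monomial field $t^\alpha\partial/\partial t_i$ the degree $|\alpha|-1$. Degrees add under the bracket. There are $\nu$ monomial fields of degree $-1$ and $\nu^2$ of degree $0$. So the degrees of $q$ distinct monomial fields add up to at least:
\[
-\nu+(q-\nu-\nu^2)\ge1.
\]
A nonzero value of $f$ on monomial fields thus has degree at least $(2e+1)-e>0$. By $R$-multilinearity and continuity, all values of $f$ on $W_\nu(R)$ vanish at $t=0$. Since $f$ is multilinear, the span of these values is stable under the derivations $\ad(\partial/\partial t_i)$. Hence all Taylor coefficients of these values are zero, and $f$ vanishes on $W_\nu(R)$.
\end{proof}

Now divide a finite set $t$ of variables into blocks $t^{(1)},\dots,t^{(h)}$, each with at most $\nu$ elements. Put $R_0=k$ and $R_i=k[[t^{(1)},\dots,t^{(i)}]]$. Let $\mathfrak T$ be the Lie algebra of continuous derivations of $R_h$ which preserve every $R_i$.

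\begin{cor}
\label{cor:triangular}
If $\mathfrak{sl}_L(k)$, $L\ge2$, is a subquotient of $\mathfrak T$, then $L\le\nu+1$.
\end{cor}

\begin{proof}
Let $\mathfrak T_i$ be the ideal of derivations vanishing on $R_i$, so that $\mathfrak T_0=\mathfrak T$ and $\mathfrak T_h=0$. Restriction to $R_i$ embeds $\mathfrak T_{i-1}/\mathfrak T_i$ in $W_{\nu_i}(R_{i-1})$, where $\nu_i\le\nu$ is the size of $t^{(i)}$. Let $\psi$ be a morphism from a subalgebra $\mathfrak h\subset\mathfrak T$ onto $\mathfrak{sl}_L$. The images $\psi(\mathfrak h\cap\mathfrak T_i)$ are ideals of a simple Lie algebra. So for some $i$ we have $\psi(\mathfrak h\cap\mathfrak T_{i-1})=\mathfrak{sl}_L$ and $\psi(\mathfrak h\cap\mathfrak T_i)=0$. Then $\mathfrak{sl}_L$ is a subquotient of $W_{\nu_i}(R_{i-1})$, and Lemma \ref{lem:raz} gives $L^2-1\le\nu^2+2\nu$.
\end{proof}

\subsection{Matrices over a shuffle algebra}

Fix $d\ge3$. Let $\Sigma$ be the alphabet of distinct letters $\gamma_{s,ij}$, $\beta_{s,ij}$, $\tau_{s,ij}$, with $1\le s\le g$ and $1\le i,j\le d$. We arrange them in $d\times d$ matrices $\gamma_s,\beta_s,\tau_s$. Let $\Sh$ be the commutative algebra of formal series $f=\sum_w(f,w)\,w$ in words over $\Sigma$, with the shuffle product. Let $\Sh_+$ be the ideal of series without constant term.

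For $\sigma\in\Sigma$, the rule $(\partial_\sigma f,w)=(f,\sigma w)$ defines a continuous derivation of $\Sh$. An element $f\in\Sh_+$ is determined by the series $\partial_\sigma f$, and these can be prescribed arbitrarily. We can therefore define two products on $\Mat_{2d}(\Sh_+)$ by:
\begin{equation}
\label{eq:halfshuffle}
\partial_\sigma(f\prec f')=(\partial_\sigma f)\,f',\qquad\partial_\sigma(f\succ f')=f\,(\partial_\sigma f').
\end{equation}
By the Leibniz rule, $f*f'$ is the matrix product $ff'$ over $\Sh$. The dendriform axioms follow on applying $\partial_\sigma$ to both sides. Hence there is a continuous dendriform morphism:
\[
\pi_d:\wh F\longrightarrow\Mat_{2d}(\Sh_+),\qquad\pi_d(x_s)=\begin{pmatrix}\gamma_s&\tau_s\\0&\beta_s\end{pmatrix},
\]
whose values are block upper triangular. On the upper right block, a generator acts from the left and from the right through different letters.

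A \emph{cascade of width at most $\nu$} is a finite sequence $y^{(1)},\dots,y^{(h)}$ of tuples of elements of $\Sh_+$, each of length at most $\nu$, with the following property. For all $i$ and $\sigma$, each entry of $\partial_\sigma y^{(i)}$ is a formal power series in the entries of $y^{(1)},\dots,y^{(i)}$. The entries of the tuples are called \emph{members} of the cascade. They need not be algebraically independent.

\begin{lem}
\label{lem:cascade}
Let $u\in\cC_r$. There is an integer $K$, independent of $d$, such that all nonzero entries of $\pi_d(u)$ are members of a cascade of width at most $\max(2Kd,\,rd^2)$.
\end{lem}

\begin{proof}
Fix a construction of $u$, and let $K$ bound the sizes of its steps of type (I). We follow the construction, writing $\bar v$ for $\pi_d(v)$. The letters, taken one at a time, form a cascade. This takes care of the generators.

Suppose that the nonzero entries of $\bar v$ are members of the cascade for every $v$ constructed so far. Then the entries of $\partial_\sigma\bar v$ are power series in its members. For a system of type (I) of the first form, \eqref{eq:halfshuffle} gives:
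\[
\partial_\sigma\bar X_i=\partial_\sigma\bar u_i+\sum_j(\partial_\sigma\bar u_{ij})\,\bar X_j.
\]
These equations do not couple different columns. For each $l$, we append the $l$-th columns of all the $\bar X_i$ as one tuple, of length at most $2Kd$. For the second form we use rows.

For a system of type (II) we get:
\[
\partial_\sigma\bar X_i=\sum_{j,v,w}\alpha_{ij}(v,w)\ \bar v\,(\partial_\sigma\bar u_j)\,\bar w,
\]
where the empty word gives the identity matrix. There are finitely many words of each length. So the entries on the right are formal power series in the old members and in the entries of the matrices $\bar X_l$. All matrices are block upper triangular. The equations for the upper left blocks therefore involve only upper left blocks, and likewise for the lower right blocks. We append three tuples, each of length at most $rd^2$: first the upper left blocks of all the $\bar X_i$, then the lower right blocks, and last the upper right blocks.
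\end{proof}

\subsection{The Lie algebra of a mixed factor}

Let $\Sigma'\subset\Sigma$ consist of the letters $\gamma_{s,ij}$ and $\beta_{s,ij}$. For any $\cA$-module $S$ we let them act on $S\otimes\Mat_d(k)$ by:
\[
\mu(\gamma_{s,ij})(v\otimes A)=P_sv\otimes e_{ij}A,\qquad\mu(\beta_{s,ij})(v\otimes A)=Q_sv\otimes Ae_{ij}.
\]
Let $\mathfrak g_d(S)$ be the Lie algebra generated by these operators.

\begin{lem}
\label{lem:sl}
If $S$ is a mixed composition factor and $d\ge3$, then $\mathfrak g_d(S)$ contains $\mathfrak{sl}(S\otimes\Mat_d(k))$.
\end{lem}

\begin{proof}
Identify $\Mat_d(k)$ with $k^d\otimes k^d$. The generators become $P_s\otimes e_{ij}\otimes1$ and $Q_s\otimes1\otimes e_{ji}$. Let:
\[
J:=\{T\in\End(S):\ T\otimes e_{ij}\otimes e_{i'j'}\in\mathfrak g_d(S)\text{ whenever }i\ne j\text{ and }i'\ne j'\}.
\]
This subspace contains every $[P_s,Q_t]$, so it is nonzero. Let $T\in J$, $i\ne j$ and $i'\ne j'$. Choosing $l\notin\{i,j\}$, we find:
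\begin{align*}
[P_s\otimes e_{il}\otimes1,\ T\otimes e_{lj}\otimes e_{i'j'}]&=P_sT\otimes e_{ij}\otimes e_{i'j'},\\
[T\otimes e_{il}\otimes e_{i'j'},\ P_s\otimes e_{lj}\otimes1]&=TP_s\otimes e_{ij}\otimes e_{i'j'}.
\end{align*}
Thus $P_sT$ and $TP_s$ lie in $J$. The same computation in the third tensor factor applies to $Q_s$. By Burnside's theorem $\cA$ maps onto $\End(S)$. Hence $J$ is a nonzero two-sided ideal of $\End(S)$, and $J=\End(S)$.

Index the tensor basis of $S\otimes k^d\otimes k^d$ by triples. We have shown that $\mathfrak g_d(S)$ contains the matrix unit $e_{\omega\omega'}$ for $\omega=(\alpha,i,i')$ and $\omega'=(\alpha',j,j')$ whenever $i\ne j$ and $i'\ne j'$. For arbitrary $\omega\ne\omega'$, choose $\omega''=(\alpha,l,l')$ with $l\notin\{i,j\}$ and $l'\notin\{i',j'\}$. Then $e_{\omega\omega'}=[e_{\omega\omega''},e_{\omega''\omega'}]$ lies in $\mathfrak g_d(S)$. The off-diagonal matrix units generate the special linear algebra.
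\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of {\rm(a)}$\Rightarrow${\rm(b)}]
Again we may assume $V=V_\red$. Write:
\[
(\id\otimes\pi_d)(\bX)=\begin{pmatrix}\bX'&\bH\\0&\bX''\end{pmatrix},\qquad\bX',\bX'',\bH\in V\otimes\Mat_d(\Sh_+).
\]
Then $H:=\phi(\bH)$ is the upper right block of $\pi_d(X)$. From \eqref{eq:family} and \eqref{eq:halfshuffle} we obtain:
\begin{align*}
\partial_\sigma\bH&=\mu(\sigma)\bH&&\text{for }\sigma\in\Sigma',\\
\partial_\sigma\bH&=v_s\otimes e_{ij}+P_s\,e_{ij}\bX''+Q_s\,\bX'e_{ij}&&\text{for }\sigma=\tau_{s,ij}.
\end{align*}
The constant term in the second line is $v_s\otimes e_{ij}$. Extend $\mu$ to a morphism on the concatenation algebra $k\langle\Sigma'\rangle$. For every word $w$ over $\Sigma'$, induction on its length gives:
\begin{equation}
\label{eq:coeff}
(\bH,\,w\,\tau_{s,ij})=\mu(w)(v_s\otimes e_{ij}).
\end{equation}

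By Lemma \ref{lem:cascade}, the nonzero entries of $H$ are members of a cascade of width at most $\nu=\max(2Kd,rd^2)$. Introduce a variable $t_\alpha$ for each member $y_\alpha$, and group the variables into blocks according to the tuples. Choose power series with $\partial_\sigma y_\alpha=f_{\sigma\alpha}(y)$ as in the definition of a cascade. The vector fields:
\[
\xi_\sigma:=\sum_\alpha f_{\sigma\alpha}(t)\frac{\partial}{\partial t_\alpha}
\]
belong to $\mathfrak T$. The substitution $\ev:k[[t]]\to\Sh$, $t_\alpha\mapsto y_\alpha$, satisfies $\ev\circ\,\xi_\sigma=\partial_\sigma\circ\ev$ by the chain rule. So its image contains the entries of $H$ and of all iterated derivatives of $H$.

Let $p\in k\langle\Sigma'\rangle$ be a Lie polynomial with $p(\xi)=0$. Then the operator $p(\partial)$ vanishes on the image of $\ev$. Let $\tilde p$ be obtained from $p$ by reversing all words. Since $(\partial_{\sigma_1}\cdots\partial_{\sigma_l}f,w)=(f,\sigma_l\cdots\sigma_1w)$, we get from \eqref{eq:coeff}:
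\[
0=(H,\,w'\,\tilde p\,w\,\tau_{s,ij})=(\phi\otimes\id)\,\mu(w')\,\mu(\tilde p)\,\mu(w)(v_s\otimes e_{ij})
\]
for all words $w,w'$ over $\Sigma'$.

Now $\sum_i\mu(\gamma_{s,ii})=P_s\otimes1$ and $\sum_i\mu(\beta_{s,ii})=Q_s\otimes1$, so the image of $\mu$ contains $\cA\otimes1$. As $V=V_\red$, the vectors $\mu(w)(v_s\otimes e_{ij})$ span $V\otimes\Mat_d(k)$, and the maps $(\phi\otimes\id)\mu(w')$ have zero common kernel. Hence $\mu(\tilde p)=0$.

Reversal multiplies a homogeneous Lie polynomial of degree $l$ by $(-1)^{l-1}$. So $\mu(\tilde p)=0$ means that $p$ vanishes on the operators $-\mu(\sigma)$. Thus $\xi_\sigma\mapsto-\mu(\sigma)$ defines a morphism from the subalgebra of $\mathfrak T$ generated by the $\xi_\sigma$, $\sigma\in\Sigma'$, onto $\mathfrak g_d(V)$.

Let $S$ be a mixed composition factor of $V$. Then $\mathfrak g_d(S)$ is a quotient of $\mathfrak g_d(V)$. By Lemma \ref{lem:sl}, $\mathfrak{sl}(S\otimes\Mat_d(k))$ is a subquotient of $\mathfrak T$. Corollary \ref{cor:triangular} yields:
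\[
d^2\dim S\le1+\max(2Kd,\,rd^2)\qquad\text{for all }d\ge3.
\]
Since $K$ does not depend on $d$, letting $d\to\infty$ gives $\dim S\le r$.
\end{proof}

\begin{rmk}
\label{rmk:lambda}
The obstruction does not depend on the conventions of section \ref{sect:finite}. A formula in $F[[\lambda]]$ over any field $k$ of characteristic zero, even one with scalars in $k[[\lambda]]$, is a formula in $\wh F$ over the algebraic closure of $k((\lambda))$. There $\lambda$ is a nonzero scalar. Multiplying all the $P_s$ and $Q_s$ by it does not affect condition (b).
\end{rmk}

\section{Applications}
\label{sect:appl}

In the three equations below, $X$ is the coordinate $X_0$ of a system \eqref{eq:family} in which some $v_s$ is nonzero and $\cA=\End(V)$. Then $V=V_\red$ is simple, and it only remains to see whether it is mixed.

\subsection{The generic equation of degree $(m,n)$}

\begin{cor}
\label{cor:generic}
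Let $X$ be the solution of \eqref{eq:mn}, where $a$, the $b_{qi}$ and the $c_{pi}$ are distinct free generators. If $mn\le1$, then $X\in\cC_1$. If $mn\ge2$, then:
\[
X\in\cC_r\iff r\ge1+\binom m2+\binom n2 .
\]
\end{cor}

\begin{proof}
The first assertion follows from Lemma \ref{lem:graph} and \eqref{eq:sol11}, as in \cite{EM2}. Let $mn\ge2$. In the system of Lemma \ref{lem:graph}, the nonzero $P_s$ and $Q_s$ are the matrix units of the left and right arrows of $\Gamma_{m,n}$, respectively. This graph is strongly connected, so $\cA=\Mat_{N(m,n)}(k)$. If $m\ge2$, the matrix $e_{00}$ of the left loop $c_{11}$ does not commute with the matrix $e_{j0}$, $j\ne0$, of the right arrow $b_{21}$. If $n\ge2$, use $b_{11}$ and $c_{22}$ in the same way. Hence $V$ is mixed, and Theorem \ref{thm:main} applies.
\end{proof}

In particular, for $mn\ge2$ the generic equation cannot be solved by any finite succession of equations whose degrees $(m',n')$ satisfy $m'n'=0$ or $N(m',n')<N(m,n)$.

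\subsection{Equations with one generator}

The obstruction persists when all coefficients coincide.

\begin{cor}
\label{cor:one}
Let $F$ be free on one generator $a$, and let $m,n\ge1$. The solution of:
\[
X=a+\sum_{q=1}^mR_\succ[a]^q(X)+\sum_{p=1}^nL_\prec[a]^p(X)
\]
belongs to $\cC_r$ if and only if $r\ge m+n-1$. Hence all inclusions $\cC_1\subset\cC_2\subset\cdots$ are strict.
\end{cor}

\begin{proof}
Take the unknowns $X_j=R_\succ[a]^j(X)$ for $0\le j<m$ and $X_{-j}=L_\prec[a]^j(X)$ for $0<j<n$. Let $(\epsilon_j)_{-n<j<m}$ be the corresponding basis of $V$, and put $\epsilon_m=\epsilon_{-n}=0$. Then:
\[
Q\epsilon_j=\epsilon_0+\epsilon_{j+1}\quad(0\le j<m),\qquad P\epsilon_{-j}=\epsilon_0+\epsilon_{-j-1}\quad(0\le j<n),
\]
and both operators vanish on the remaining basis vectors. The operator $Q$ is invertible on the span of $\epsilon_0,\dots,\epsilon_{m-1}$. So the coordinate projection onto this span is a polynomial in $Q$. The same holds for $P$ and the span of $\epsilon_0,\dots,\epsilon_{1-n}$. The product of the two projections is $e_{00}$, which therefore lies in $\cA$.

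Put $Q'=(1-e_{00})Q$. For $0\le i<m$ we have:
\[
(Q')^ie_{00}=e_{i0},\qquad e_{00}Q(Q')^i=e_{00}+\cdots+e_{0,m-1-i}.
\]
Together with the analogous identities for $P$, this shows that all $e_{j0}$ and $e_{0j}$ lie in $\cA$. Hence $\cA=\End(V)$. If $\dim V=m+n-1\ge2$, this algebra is not commutative, so its generators $P$ and $Q$ do not commute. We conclude by Theorem \ref{thm:main}.
\end{proof}

\subsection{Higher order pre-Lie equations}

The equation $X=a+X\rhd b$ is solved in closed form in \cite[Corollary 5]{EM2}. This does not extend to any higher order.

\begin{cor}
\label{cor:prelie}
Let $a$ and the $b_{qi}$ be distinct free generators. The solution of:
\[
X=a+\sum_{q=1}^m\bigl(\cdots(X\rhd b_{q1})\rhd\cdots\bigr)\rhd b_{qq}
\]
belongs to $\cC_r$ if and only if $r\ge1+\binom m2$. More generally, a coordinate of the solution of $\bX=\sum_s\bigl(v_s\otimes x_s+Q_s(\bX\rhd x_s)\bigr)$ belongs to $\cC_1$ if and only if the $Q_s$ are simultaneously triangularizable on $V_\red$.
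\end{cor}

\begin{proof}
The general system is \eqref{eq:family} with $P_s=-Q_s$. A composition factor fails to be mixed exactly when the $Q_s$ commute on it, that is, when it has dimension one. Theorem \ref{thm:main} gives the second assertion. For the first, introduce unknowns along $\Gamma_{m,0}$ as in Lemma \ref{lem:graph}, with $\rhd$ in place of $\succ$. The matrix units of the arrows generate the full matrix algebra, so $V$ is simple of dimension $1+\binom m2$.
\end{proof}

\subsection{A link with initial value problems}

Take $k=\mathbb C$ and the dendriform algebras of smooth matrix-valued functions from the introduction. Any $u\in\wh F$ can be evaluated, as a power series in $\lambda$, at $x_s=\lambda f_s$ for such functions $f_s$. Suppose the $f_s$ are block upper triangular of size $2d$. By \eqref{eq:halfshuffle}, the integral $I$ of the value of $u$ is obtained from $\pi_d(u)$ by replacing each word with the corresponding iterated integral of entries of the $\lambda f_s$. The iterated integrals attached to distinct words are linearly independent functionals of these entries \cite{Fliess}.

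So if some $u\in\cC_r$ takes the same values as $X$ on matrix-valued functions of all sizes, then $\pi_d(u)=\pi_d(X)$ for all $d$. This is all that the proof of (a)$\Rightarrow$(b) requires. The lower bounds in Corollaries \ref{cor:generic}, \ref{cor:one} and \ref{cor:prelie} thus hold already for formulas which are only required to be valid for the Riemann integral. For example, no finite formula in terms of one-sided systems solves \eqref{eq:ivp} for all matrix sizes. For one fixed size $d$, of course, \eqref{eq:ivp} is an ordinary linear system in $2d^2$ scalar unknowns. With the envelope of operator-valued functions, \eqref{eq:solution} is its solution by variation of constants and the classical Magnus expansion.

\end{document}
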